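\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\def\pf{\noindent{\bf Proof:}\ }
\def\endpf{\ $\|$\bigskip}
\def\B{{\bf B}}
\def\kk{{\bf k}}
\def\OO{{\cal O}}
\def\LL{{\cal L}}
\DeclareMathOperator{\lt}{lt}

\begin{document}
\title{RECOGNIZING BRAIDS AND SIMPLE HOMOLOGY CLASSES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birman and Moody expressed the existence of reducing moves and exchange moves
on a closed braid by equations whose unknowns are simple homology classes. They
asked which algebraic conditions single out these classes, and which single out
the matrices of braids. We answer both questions for the Krammer-Lawrence
representation. A class is simple exactly when it has the correct
self-intersection and its orbit satisfies a sign condition, as for the real
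roots of a root system. Up to scalars, the braid group is a maximal group of
matrices with nonnegative leading terms. The signs are indispensable: for
$n\ge5$ the braid group has infinite index in the unitary group of the
intersection pairing, and polynomial equations together with finitely many
congruences describe neither the braids nor the simple classes.
\end{abstract}

\section{Introduction}

Since the work of Bigelow \cite{Big} and Krammer \cite{Kra} on a representation
of Lawrence \cite{Law}, the braid group $\B_n$ has been known to be a group of
matrices over $\mathbb Z[q^{\pm1},t^{\pm1}]$. Our purpose is to say which group
of matrices it is. We shall play two properties of the Krammer-Lawrence (KL)
representation against each other:
\begin{itemize}
\item Its positivity. Krammer found that the coefficient of the lowest power of
$t$ in the matrix of a braid has no negative entries when $0<q<1$.
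\item Its unitarity. Song \cite{Song} and Budney \cite{Bud} proved that it
preserves a sesquilinear intersection pairing.
\end{itemize}

The problem comes from knot theory. Birman and Menasco \cite{BiMe} proved that a
closed braid which represents the unknot can be trivialized by exchange moves
and reducing moves. Birman and Moody \cite{BM} then showed that a conjugacy
class admits one of these moves if and only if certain equations, written in
terms of an intersection pairing, can be solved in {\it simple} homology
classes. These are the classes of embedded arcs in the punctured plane, so that
the equations are algebraic but the range of the unknowns is topological. In
item 2 of the last section of \cite{BM} they ask for algebraic conditions,
beyond preservation of the pairing, which characterize the matrices of braids.
Their stated aim is an algebraic description of the set of simple classes.

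We recall what was known. Marin \cite{Mar} proved that the image of the KL
representation is Zariski dense, and Stoimenow \cite{Sto} studied its density at
unitary values of the parameters. Cheon and Jun \cite{CJ} turned Krammer's
argument into a procedure which recovers a braid from its matrix. That procedure
can be tried on any given matrix, but it does not say for which matrices it
succeeds. The corresponding question for the Burau representation goes back to
\cite{Bir}, and Salter \cite{Sal} investigated how nearly the unitarity
conditions describe the image in that case.

Our main results are as follows. Call a vector or matrix {\it positive} if the
coefficient of its lowest power of $t$ has no negative entries for small $q>0$.
Write $v^*$ for the row vector dual to $v$ under the pairing.
\begin{enumerate}
\item A class $v$ is simple if and only if $v^*v=(1+qt)(1-q^2t)$ and both
$\beta v$ and $(\beta v)^*$ are positive for all braids $\beta$ (Theorem
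\ref{simple}). For a given $v$ an explicit finite set of braids is enough. One
more linear equation selects the arcs which begin on the braid axis (Corollary
\ref{based}).
\item An invertible matrix $A$ is a positive scalar multiple of a braid if and
only if $\beta A^{\pm1}\gamma$ is positive for all braids $\beta,\gamma$
(Theorem \ref{braids}). Unitarity need not be assumed.
\item For $n\ge5$, no list of polynomial equations, finitely many congruences
and finitely many of these sign tests characterizes either set (Theorem
\ref{exotic}).
\end{enumerate}
The model for the first result is the classical argument which carries a
sign-coherent vector of positive norm in a root lattice to a multiple of a
simple root \cite[Chapter 5]{Kac}.

The paper is arranged as follows. Sections \ref{rep} and \ref{pairing} set up
the representation and the pairing. Section \ref{descent} contains the descent
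on which both characterizations rest. It is applied to classes in Section
\ref{classes} and to matrices in Section \ref{matrices}. In Section \ref{false}
we construct unitary matrices which are not braids. Section \ref{questions}
records the limits of our results and some open problems.

\section{The Krammer-Lawrence representation}
\label{rep}

\subsection{The matrices}

Fix $n\ge3$, and put $N=\binom n2$ and $R=\mathbb Z[q^{\pm1},t^{\pm1}]$. Let
$V=R^N$ be the module of column vectors, with basis $x_{ij}$ for
$1\le i<j\le n$. Its elements will be called {\it classes}. A pair $(k,k+1)$ is
{\it adjacent}, and $(a,b)$ {\it lies in} $(i,j)$ if $i\le a<b\le j$. We use the
representation in the form given in \cite[\S3]{Kra}:
\begin{equation}\label{action}
\begin{array}{ll}
\sigma_kx_{k,k+1}=tq^2x_{k,k+1},&\\
\sigma_kx_{ik}=(1-q)x_{ik}+qx_{i,k+1},& i<k,\\
\sigma_kx_{i,k+1}=x_{ik}+tq^{k-i+1}(q-1)x_{k,k+1},& i<k,\\
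\sigma_kx_{kj}=qx_{k+1,j}+tq(q-1)x_{k,k+1},& k+1<j,\\
\sigma_kx_{k+1,j}=x_{kj}+(1-q)x_{k+1,j},& k+1<j,\\
\sigma_kx_{ij}=x_{ij}+tq^{k-i}(q-1)^2x_{k,k+1},& i<k,\ k+1<j,\\
\sigma_kx_{ij}=x_{ij},& j<k\ \hbox{ or }\ k+1<i.
\end{array}
\end{equation}
It is faithful, and we write the same symbol for a braid and for its matrix.
Both the row and the column of $\sigma_k$ indexed by $(k,k+1)$ are divisible by
$t$. Solving (\ref{action}) gives
\begin{equation}\label{inverse}
\begin{array}{l}
\sigma_k^{-1}x_{ik}=x_{i,k+1}+\cdots,\\
\sigma_k^{-1}x_{i,k+1}=q^{-1}x_{ik}-(q^{-1}-1)x_{i,k+1}+\cdots,\\
\sigma_k^{-1}x_{kj}=x_{k+1,j}-(q^{-1}-1)x_{kj}+\cdots,\\
\sigma_k^{-1}x_{k+1,j}=q^{-1}x_{kj}+\cdots,
\end{array}
\end{equation}
and $\sigma_k^{-1}x_{ij}=x_{ij}+\cdots$ when $i,j\notin\{k,k+1\}$. The dots
stand for elements of $\mathbb Z[q^{\pm1}]x_{k,k+1}$. Thus the only entry of
$\sigma_k^{-1}$ which involves $t$ is its diagonal entry $t^{-1}q^{-2}$ at
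$(k,k+1)$.

The matrix $\sigma_k$ is diagonalizable, with eigenvalues $1$, $-q$ and $tq^2$,
the last of multiplicity one. We write $p_k$ for the projection onto the line of
$x_{k,k+1}$ along the other two eigenspaces.

A class is {\it simple} if it has the form $q^at^b\beta x_{12}$ with
$\beta\in\B_n$. In the homological picture $\beta x_{12}$ is the class of the
embedded arc obtained by applying $\beta$ to the segment between the first two
punctures, and the monomial accounts for the choice of a lift. Every $x_{k,k+1}$
is simple, because
\begin{equation}\label{shift}
\sigma_k\sigma_{k+1}x_{k,k+1}=q^2x_{k+1,k+2}.
\end{equation}
By the second line of (\ref{action}), the simple classes span $V$.

Let $\B_n^+$ be the monoid generated by the $\sigma_k$, and let $\Delta$ be the
half twist. We need two results of Krammer \cite[\S3 and \S6]{Kra}:
\begin{enumerate}
\item[(K1)] $\Delta x_{n+1-j,\,n+1-i}=tq^{i+j-1}x_{ij}$. In particular
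$\Delta^2=t^2q^{2n}$.
\item[(K2)] If $\beta\in\B_n^+$ and $\beta\notin\Delta\B_n^+$, then the matrix
$\beta$ does not vanish at $t=0$.
\end{enumerate}
We also use some standard facts from Garside theory \cite{Gar,EM}. Every braid
is $\Delta^r\beta'$ with $\beta'$ as in (K2). If $u$ is a permutation braid
which has no positive word ending in $\sigma_k$, then $u\sigma_k$ is a
permutation braid, and likewise on the left. The only permutation braid of
length $N$ is $\Delta$.

\subsection{Positive matrices}

Order the field $\kk=\mathbb Q(q)$ by declaring $f>0$ when $f(q)>0$ for all
small $q>0$. Put $\OO=\kk[[t]]$ and $F=\kk((t))$. A matrix over $F$ is
{\it integral} if its entries are in $\OO$. Unless another modulus is named,
$\equiv$ denotes congruence modulo $t\OO$.

A nonzero matrix $X$ over $F$, of any shape, can be written
$$X=t^{\nu(X)}\lt(X)+\hbox{higher powers of }t,$$
where the {\it leading term} $\lt(X)$ is a nonzero matrix over $\kk$. We say
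that $X$ is {\it positive} if all entries of $\lt(X)$ are $\ge0$. Limits are
taken in the $t$-adic topology. If $X_m\to X\ne0$, then $\lt(X_m)=\lt(X)$ for
large $m$.

\begin{lemma}\label{krammer}
Every braid is a positive matrix, and it is integral if and only if it belongs
to $\B_n^+$. The matrices $\beta p_k\gamma$ are positive for all braids
$\beta,\gamma$.
\end{lemma}

\pf Write the braid as $\Delta^r\beta'$. At $t=0$ the generators have
nonnegative entries, so $\beta'$ does too, and it is nonzero there by (K2). By
(K1), $t^{-1}\Delta$ is a monomial matrix whose nonzero entries are powers of
$q$. So the braid is positive and its valuation is $r$. The last assertion
follows because $(tq^2)^m\sigma_k^{-m}\to p_k$.\endpf

\section{The intersection pairing}
\label{pairing}

Let a bar denote the automorphism of $\mathbb Q(q,t)$ which inverts $q$ and $t$.
By \cite{Song,Bud} the KL representation preserves a nondegenerate sesquilinear
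form over this field. We write the form as $v^*w$, where $v^*$ is a row vector.
Thus $v\mapsto v^*$ is additive, and
$$(\lambda v)^*=\bar\lambda v^*,\qquad(\beta v)^*=v^*\beta^{-1}.$$
In particular $x_{k,k+1}^*$ is a left eigenvector of $\sigma_k$ for the simple
eigenvalue $tq^2$, so it does not annihilate $x_{k,k+1}$. We scale the form so
that
$$x_{12}^*x_{12}=c,\qquad c=(1+qt)(1-q^2t).$$
Then $v^*v=c$ for every simple class, and $p_k=c^{-1}x_{k,k+1}x_{k,k+1}^*$.
Solving the eigenvector equation gives
\begin{equation}\label{values}
x_{12}^*x_{23}=t(1-q),\qquad x_{12}^*x_{13}=t(1-q)(tq^2+q-1).
\end{equation}

\begin{lemma}\label{triangular}
The row vector $x_{ij}^*$ is integral. We have $x_{ij}^*x_{ij}\equiv1$, and
$x_{ij}^*x_{ab}\equiv0$ unless $(a,b)$ lies in $(i,j)$.
\end{lemma}

\pf We use induction on $j-i$. The leading term of $x_{k,k+1}^*$ annihilates the
image of $\sigma_k|_{t=0}$, which is spanned by the basis vectors other than
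$x_{k,k+1}$. Since $c\equiv1$, this proves the lemma for adjacent pairs.

Now let $i<k$, and assume the lemma for $f=x_{ik}^*$. The second line of
(\ref{action}) gives
$$x_{i,k+1}^*=qf\sigma_k^{-1}+(1-q)f.$$
This is integral because $fx_{k,k+1}\equiv0$. By (\ref{inverse}) its value on
$x_{i,k+1}$ is congruent to $fx_{ik}\equiv1$. If $(a,b)$ does not lie in
$(i,k+1)$, then $\sigma_k^{-1}x_{ab}$ is an integral combination of $x_{k,k+1}$
and of basis vectors whose pairs do not lie in $(i,k+1)$. On all of these $f$
vanishes modulo $t$.\endpf

Let $J$ be the matrix with rows $x_{ij}^*$, so that $v^*=\bar v^{\,T}J$. By the
lemma $J$ is unitriangular modulo $t$, and hence lies in $GL_N(\OO)$. For a
nonzero class $v$ it follows that
\begin{equation}\label{degree}
\nu(v^*)=\nu(\bar v)=-\deg_tv.
\end{equation}
So the positivity of $v^*$ is a condition on the highest power of $t$ in $v$.
The {\it span} of $v$ is $\ell(v)=\deg_tv-\nu(v)=-\nu(v)-\nu(v^*)$.

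\section{Descent}
\label{descent}

Let $X$ be a nonzero matrix over $F$ with $N$ rows, and $Y$ a nonzero matrix
with $N$ columns. The {\it support} of $X$ is the set of pairs which index
nonzero rows of $\lt(X)$. The support of $Y$ is the set of pairs which index
nonzero columns of $\lt(Y)$. We call $(Y,X)$ {\it admissible} if $YX$ is
integral and both $\beta X$ and $Y\beta^{-1}$ are positive for all braids
$\beta$. Its span is $\ell=-\nu(X)-\nu(Y)$.

\begin{lemma}\label{adjacent}
If $(Y,X)$ is admissible, then each of the two supports contains an adjacent
pair.
\end{lemma}

\pf Scale $Y$ by a power of $t$ so that $\nu(Y)=0$. Choose $(i,j)$ in its
support with $j-i$ as small as possible, and suppose that $k=j-1$ exceeds $i$.
The columns $(i,k)$ and $(k,k+1)$ of $Y$ then vanish modulo $t$. So
$Y\sigma_k^{-1}$ is integral, and by (\ref{inverse}) its column $(i,j)$ is
congruent to $-(q^{-1}-1)$ times that of $Y$. This contradicts the positivity of
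$Y\sigma_k^{-1}$. The same argument applies to the rows of
$\sigma_k^{-1}X$.\endpf

We can therefore always make either of the following moves, and both preserve
admissibility and the product $YX$.
\begin{itemize}
\item {\it First kind}: choose $(k,k+1)$ in the support of $Y$, and pass to
$(Y\sigma_k,\sigma_k^{-1}X)$.
\item {\it Second kind}: choose $(k,k+1)$ in the support of $X$, and pass to
$(Y\sigma_k^{-1},\sigma_kX)$.
\end{itemize}

\begin{lemma}\label{down}
Let $(Y,X)$ be admissible, with span $\ell>0$. If moves of one kind are made
repeatedly, with arbitrary choices, then the span drops after at most $N$ moves.
\end{lemma}

\pf Since $YX$ is integral and $\nu(X)+\nu(Y)<0$, we have $\lt(Y)\lt(X)=0$. Both
factors are nonnegative, so the two supports are disjoint.

Consider a move of the first kind. The valuation of $Y$ does not decrease,
because $\sigma_k$ is integral. Neither does that of $X$, because $(k,k+1)$ is
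outside the support of $X$. Suppose that both valuations stay constant for $N$
moves. After some of these moves $Y$ has become $Yu$, with $u\in\B_n^+$. If the
next move uses $\sigma_k$, then $u$ cannot end in $\sigma_k$, for otherwise
column $(k,k+1)$ of $Yu$ would have valuation greater than $\nu(Y)$. By
induction $u$ is always a permutation braid. After $N$ moves it is $\Delta$, and
this is impossible since $\nu(Y\Delta)=\nu(Y)+1$.

For moves of the second kind, interchange $X$ with $Y$, rows with columns, and
left with right.\endpf

\section{Detecting simple classes}
\label{classes}

\begin{theorem}\label{simple}
A class $v\in V$ is simple if and only if
\begin{enumerate}
\item[{\rm(a)}] $v^*v=(1+qt)(1-q^2t)$, and
\item[{\rm(b)}] $\beta v$ and $(\beta v)^*$ are positive for every
$\beta\in\B_n$.
\end{enumerate}
It suffices to check {\rm(b)} for words of length at most $N\ell(v)+n$ in the
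$\sigma_k^{\pm1}$.
\end{theorem}

\pf We have seen that simple classes satisfy (a). By Lemma \ref{krammer} the
matrices
$$\beta p_1=c^{-1}(\beta x_{12})\,x_{12}^*,\qquad
p_1\beta^{-1}=c^{-1}x_{12}\,(\beta x_{12})^*$$
are positive. The leading term of a column times a row is the product of their
leading terms, and those of $x_{12}$ and $x_{12}^*$ are coordinate vectors. So
simple classes satisfy (b).

Conversely, assume (a) and (b). These conditions are preserved by braids and by
monomials $q^at^b$, and they make $(v^*,v)$ admissible.

\medskip\noindent{\bf Removing $t$:} By Lemma \ref{down}, at most $N\ell(v)$
moves reduce the span to zero. After multiplying by a power of $t$ we may assume
that the coordinates $v_{ij}$ are in $\mathbb Z[q^{\pm1}]$. By (\ref{degree}),
this is the same as saying that $v$ and $v^*$ are both integral.

\medskip\noindent{\bf Finding the endpoints:} Let $f_{ij}$ be the entries of
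$\lt(v^*)$. Modulo $t$, condition (a) reads
\begin{equation}\label{sum}
\sum_{a<b}f_{ab}v_{ab}=1,
\end{equation}
and by (b) each term is nonnegative. Let $(i,j)$ be a pair in the support of $v$
which lies in no other pair of that support. Lemma \ref{triangular} gives
$f_{ij}=\bar v_{ij}$, so that
$$0<v_{ij}\bar v_{ij}\le1.$$
If $v_{ij}$ had two or more terms, this product would have a pole at $q=0$.
Hence $v_{ij}$ is a monomial. Its coefficient is a positive integer whose square
is at most 1, so $v_{ij}$ is a power of $q$. The term $(i,j)$ thus accounts for
the whole of (\ref{sum}). We conclude that $(i,j)$ is the {\it only} pair common
to the supports of $v$ and $v^*$. In particular it was the only possible choice,
and the whole support of $v$ lies in it. Call $i,j$ the {\it endpoints} of $v$.

\medskip\noindent{\bf Bringing the endpoints together:} If $j=i+1$, then $v$ is
a power of $q$ times $x_{i,i+1}$, and is simple. Otherwise at least one of
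$v_{i,i+1}$ and $f_{i,i+1}$ is zero.

If $v_{i,i+1}=0$, put $w=\sigma_i^{-1}v$. Then $w$ and $w^*=v^*\sigma_i$ are
integral, and
$$w_{i+1,j}=v_{ij}>0,\qquad w^*x_{i+1,j}\equiv f_{ij}+(1-q)f_{i+1,j}>0.$$
If $f_{i,i+1}=0$, put $w=\sigma_iv$. Then $w$ and $w^*=v^*\sigma_i^{-1}$ are
integral, and
$$w_{i+1,j}=qv_{ij}+(1-q)v_{i+1,j}>0,\qquad
w^*x_{i+1,j}\equiv q^{-1}f_{ij}>0.$$
In both cases the preceding step applies to $w$, and shows that its endpoints
are $i+1,j$. After at most $n-2$ repetitions the endpoints are adjacent. So $v$
is simple.

We used (b) only for the classes met along the way and, in Lemma \ref{adjacent},
for their images under one more generator. This gives the bound.\endpf

The proof is a procedure. It carries any simple class to a monomial multiple of
some $x_{k,k+1}$ in at most $N\ell(v)+n$ steps, and so recovers the arc. If it
gets stuck, or has not finished by then, the class is not simple.

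\medskip\noindent{\bf Example:} Take $n=3$, with the basis ordered as
$x_{12},x_{13},x_{23}$, and let $v=\sigma_2x_{12}=(1-q,\ q,\ 0)^T$. From
(\ref{inverse}) and (\ref{values}) we find
$\lt(v^*)=(0,\ q^{-1},\ q^{-2}(1-q))$. The supports meet only in $(1,3)$, and
these are the punctures at which the arc ends.

\medskip
The arcs which occur in the criteria of \cite{BM} for reducing and exchange
moves run from a point of the braid axis to a puncture. To treat them, let the
last puncture play the part of that point, and let
$\B_{n-1}=\langle\sigma_1,\dots,\sigma_{n-2}\rangle$ move the others. The classes
of these arcs are the {\it based classes} $\beta x_{n-1,n}$ with
$\beta\in\B_{n-1}$. Put
$$\varepsilon(v)=\sum_{i<n}q^{n-1-i}v_{in}.$$

\begin{corollary}\label{based}
A class $v\in V$ is a based class if and only if it satisfies {\rm(a)},
{\rm(b)} and $\varepsilon(v)=1$.
\end{corollary}

\pf By (\ref{action}), $\varepsilon$ is invariant under $\B_{n-1}$, so the
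conditions are necessary.

For the converse we need a vector dual to $\varepsilon$. Let $\Delta'$ be the
half twist in $\B_{n-1}$, and let $V'$ be the span of the $x_{ij}$ with $j<n$.
On $V'$ we have $\Delta'^2=t^2q^{2n-2}$. On $V/V'$ the group $\B_{n-1}$ acts by
the unreduced Burau representation. There it fixes $\sum_ix_{in}$, and
$\Delta'^2$ acts on the kernel of $\varepsilon$ by $q^{n-1}$. So over
$\mathbb Q(q,t)$ there is a unique vector $y$ fixed by $\Delta'^2$ with all
$y_{in}=1$. It is fixed by $\B_{n-1}$, and $\ker\varepsilon$ is the sum of the
other eigenspaces of $\Delta'^2$. Hence $w^*y=0$ for $w\in\ker\varepsilon$. By
(K1) and (\ref{action}), the rows $(i,j)$ of $\Delta'$ with $j<n$ are divisible
by $t$. Since $y=\Delta'y$, it follows that $y$ is integral and
$y\equiv\sum_ix_{in}$.

Now let $v$ satisfy the three conditions. Then $v^*y=x_{n-1,n}^*y\equiv1$ and
$\varepsilon(v)=1$, so $\nu(v^*)\le0$ and $\nu(v)\le0$. If $\nu(v^*)<0$, then
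$\lt(v^*)$ annihilates $\sum_ix_{in}$, so its support contains no pair $(i,n)$.
Moves of the first kind then use only $\B_{n-1}$. In the same way, if $\nu(v)<0$
then moves of the second kind use only $\B_{n-1}$. By Lemma \ref{down} we can
reach $\nu(v)=\nu(v^*)=0$ within the $\B_{n-1}$-orbit of $v$. The right endpoint
is then $n$, because $\varepsilon(v)\ne0$. The last step in the proof of Theorem
\ref{simple} stays in $\B_{n-1}$ and ends at $q^ax_{n-1,n}$. Finally
$\varepsilon=1$ gives $a=0$.\endpf

\section{Detecting braids}
\label{matrices}

\begin{theorem}\label{braids}
For $A\in GL_N(F)$ the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\beta A\gamma$ and $\beta A^{-1}\gamma$ are positive for all
$\beta,\gamma\in\B_n$;
\item[{\rm(b)}] $A$ is the product of a braid and a positive scalar.
\end{enumerate}
If $A\in GL_N(R)$, the scalar is a monomial $q^at^b$.
\end{theorem}

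\pf Lemma \ref{krammer} shows that (b) implies (a). Assume (a), and let
$\LL=\OO^N$. Give $\B_n$ its prefix order, in which $\gamma\le\gamma'$ means
$\gamma^{-1}\gamma'\in\B_n^+$. By Lemma \ref{krammer},
\begin{equation}\label{order}
\gamma\le\gamma'\quad\hbox{if and only if}\quad\gamma'\LL\subset\gamma\LL.
\end{equation}
In particular, different braids give different lattices.

\medskip\noindent{\bf $A$ permutes the lattices $\gamma\LL$:} The pair
$(\gamma^{-1}A^{-1},A\gamma)$ is admissible. Its product is the identity, so its
span cannot become negative. By Lemma \ref{down} there are a braid $\beta$ and
an integer $r$ with $t^{-r}\beta^{-1}A\gamma\in GL_N(\OO)$. Since
$\Delta\LL=t\LL$, this says that $A\gamma\LL=\beta\Delta^r\LL$. The same
argument applies to $A^{-1}$. Thus $A\gamma\LL=\phi(\gamma)\LL$ for a
permutation $\phi$ of $\B_n$, and by (\ref{order}) it is an automorphism of the
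ordered set.

\medskip\noindent{\bf Identifying $\phi$:} The elements which cover $\gamma$ are
the $\gamma\sigma_k$. Hence
$\phi(\gamma\sigma_k)=\phi(\gamma)\sigma_{\pi_\gamma(k)}$ for a permutation
$\pi_\gamma$ of $\{1,\dots,n-1\}$. For $k\ne l$, the interval from $\gamma$ to
the least upper bound of $\gamma\sigma_k$ and $\gamma\sigma_l$ is a hexagon if
$|k-l|=1$, and a square otherwise. So $\pi_\gamma$ is the identity or the flip
$k\mapsto n-k$. In this interval the only element covering $\gamma\sigma_k$ is
$\gamma\sigma_k\sigma_l$. Therefore $\pi_{\gamma\sigma_k}$ agrees with
$\pi_\gamma$ at every $l\ne k$, and so the two are equal. It follows that
$\pi_\gamma$ does not depend on $\gamma$. Thus $\phi(\gamma)$ is either
$\phi(1)\gamma$ for all $\gamma$, or $\phi(1)\Delta\gamma\Delta^{-1}$ for all
$\gamma$. These permutations are induced by the matrices $\phi(1)$ and
$t^{-1}\phi(1)\Delta$ respectively. After dividing by one of them, we may assume
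that $A$ fixes every lattice $\gamma\LL$.

\medskip\noindent{\bf $A$ is now a scalar:} The projection $p_k$ is integral by
Lemma \ref{triangular}. So $\LL=\OO x_{k,k+1}\oplus\LL'$, where
$(\sigma_k-1)(\sigma_k+q)$ vanishes on $\LL'$ and hence $\sigma_k\LL'=\LL'$.
Consequently
$$\bigcap_{m\ge0}t^m\gamma\sigma_k^{-m}\LL=\OO\,\gamma x_{k,k+1},$$
and every simple class is an eigenvector of $A$. Write $x=x_{k,k+1}$ and
$x'=x_{k+1,k+2}$. By (\ref{action}),
$$\sigma_{k+1}x-q\,\sigma_kx'=(1-q)(x-qx'),$$
and any three of the four simple classes in this relation are independent.
Applying $\gamma$, we see that $\gamma x$ and $\gamma x'$ have the same
eigenvalue. So the eigenvalue $\lambda_\gamma$ of $\gamma x_{k,k+1}$ is
independent of $k$. Since $\sigma_k$ preserves the line of $x_{k,k+1}$, we have
$\lambda_{\gamma\sigma_k}=\lambda_\gamma$. All simple classes therefore have the
same eigenvalue. They span, so $A$ is a scalar, which is positive by (a).

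For the last assertion, the positive units of $R$ are the monomials.\endpf

\begin{corollary}
The group generated by $\B_n$ and the positive scalars is maximal among the
subgroups of $GL_N(F)$ which consist of positive matrices. It contains every
such subgroup that contains $\B_n$.
\end{corollary}

\section{Unitary matrices which are not braids}
\label{false}

The set of sign tests in Theorem \ref{simple} grows with the class being tested.
We now show that this cannot be avoided. Let $U$ be the group of all
$A\in GL_N(R)$ which preserve the pairing.

\begin{theorem}\label{exotic}
Let $n\ge5$.
\begin{enumerate}
\item[{\rm(a)}] The subgroup of $U$ generated by $\B_n$ and the scalars in $U$
has infinite index.
\item[{\rm(b)}] Let $I\subset R$ be an ideal of finite index, and let
$S\subset\B_n$ be finite. There is a matrix $A\in U$, congruent to a braid
modulo $I$, with the following properties. If $v=Ax_{23}$, then
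$\gamma A^{\pm1}\gamma'$, $\gamma v$ and $(\gamma v)^*$ are positive for all
$\gamma,\gamma'\in S$. However $v$ is not a multiple of a simple class, and $A$
is not a multiple of a braid.
\item[{\rm(c)}] A polynomial equation over $\mathbb Q(q,t)$ in the entries of a
matrix and their conjugates which holds on $\B_n$ holds on $U$. In particular
the class $v$ in {\rm(b)} satisfies every such equation that the simple classes
satisfy.
\end{enumerate}
\end{theorem}

\pf The idea is to let a braid which commutes with $\sigma_1$ act on one
eigenspace of $\sigma_1$ only. This introduces two denominators, and we choose
the braid so that both cancel.

\medskip\noindent{\bf The eigenspace:} The projection onto the $(-q)$-eigenspace
of $\sigma_1$ is
$$e=\frac{(\sigma_1-1)(\sigma_1-tq^2)}{q(1+q)(1+qt)}.$$
For $3\le j\le n$ put
$$w_j=(1+qt)(x_{1j}-qx_{2j})+t(1-q)x_{12},$$
and let $W$ be the free $R$-module on these classes. The numerator of $e$ sends
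$x_{1j}$ to $qw_j$ and $x_{2j}$ to $-qw_j$, and kills the other basis vectors.
Its image is therefore $W$, and $W$ is invariant under the centralizer of
$\sigma_1$. For $k\ge3$, formula (\ref{action}) gives the unreduced Burau action
$$\sigma_kw_k=(1-q)w_k+qw_{k+1},\qquad\sigma_kw_{k+1}=w_k,$$
with the other $w_j$ fixed. The braid $\tau=\sigma_2\sigma_1^2\sigma_2$ also
commutes with $\sigma_1$, and
\begin{equation}\label{tau}
\tau w_3=t^2q^4w_3,\qquad\tau w_j=qw_j+t^2q^3(q-1)w_3\quad(j\ge4).
\end{equation}
The first equation holds because $\tau\sigma_1^2$ is the full twist on three
strands, which multiplies $w_3$ by $t^2q^6$. For the second, one computes
\begin{align*}
\sigma_1\sigma_2w_j={}&q(1+qt)(x_{2j}-qx_{3j})\\
&+tq(1-q)\big[(1+qt)(x_{13}-x_{12})+(1+qt-q^2t)x_{23}\big].
\end{align*}
Now $\sigma_2\sigma_1$ sends $x_{2j}-qx_{3j}$ to $x_{1j}-qx_{2j}$, sends
$x_{23}$ to $x_{12}$, and sends $x_{13}-x_{12}$ to
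$-tq(1-q)x_{12}-tq^2(x_{13}-qx_{23})$. So it sends the square bracket to
$x_{12}-tq^2w_3$, and (\ref{tau}) follows.

On $W$ let $\eta$ be the sum of the coordinates and $\xi$ the coordinate of
$w_3$. Put $s=q^2t^2$. Then (\ref{tau}) says that $\theta=q^{-1}\tau|_W$ is
given by
$$\theta w=w+\lambda(w)w_3,\qquad\lambda=s(q-1)\eta+(s-1)\xi.$$
Next let $z=(\sigma_3\sigma_4)^6$, the square of the full twist on strands
$3,4,5$. It preserves $\eta$, it fixes $u=w_3+qw_4+q^2w_5$ and the $w_j$ with
$j>5$, and it multiplies $w_3-w_4$ and $w_4-w_5$ by $q^6$. Thus
\begin{equation}\label{z}
z^{\pm1}w_j=w_j+(q^{\pm6}-1)\Big(w_j-\frac{u}{1+q+q^2}\Big)\qquad(j=3,4,5).
\end{equation}
Put $\theta'=z\theta z^{-1}$ and $G=\langle\theta,\theta'\rangle\subset GL(W)$.

\medskip\noindent{\bf Cancelling the denominators:} By (\ref{z}), $z$ acts
trivially on $W$ modulo $1+q$. So $G$ is cyclic modulo $1+q$. Modulo $1+qt$ we
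have $s=1$, and then $\theta$ and $\theta'$ both fix the hyperplane $\ker\eta$
pointwise. So $G$ is metabelian modulo $1+qt$. These two moduli are distinct
primes of $R$. Hence every element of the second derived subgroup $G''$ is the
identity modulo $(1+q)(1+qt)$.

\medskip\noindent{\bf An expanding element of $G''$:} The values of the
functionals $\lambda$ and $\lambda z^{-1}$ on the vectors $w_3$ and $zw_3$ form
the matrix
$$\begin{pmatrix}qs-1&a_+\\a_-&qs-1\end{pmatrix},\qquad
a_\pm=qs-1+(s-1)\frac{(q^{\pm6}-1)(q+q^2)}{1+q+q^2}.$$
Substituting $s=q^{-1}$ shows that $a_+$, $a_-$ and the determinant are nonzero.
So $w_3$ and $zw_3$ span a $G$-invariant plane over $F$, in which the two
eigenlines of $\theta$ and the two eigenlines of $\theta'$ are four distinct
lines. Each of the two elements has eigenvalues $1$ and $q^3t^2$ there. They
therefore act on the tree of $GL_2(F)$ \cite{Ser} as translations whose axes
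have no common end. By the ping-pong argument, high powers of them generate a
free group of rank two in which every nontrivial element is a translation.

Choose $h\ne1$ in the second derived subgroup of this free group. On our plane
$h$ has determinant 1, and its eigenvalues have opposite nonzero valuations.
Replacing $h$ by $h^{-1}$ if necessary, we have
\begin{equation}\label{grow}
\nu(h^mw_3)\to-\infty\qquad(m\to\infty).
\end{equation}

Define $H=1+(h-1)e$. Since $h^{\pm1}\in G''$, both $H$ and
$H^{-1}=1+(h^{-1}-1)e$ have entries in $R$. The eigenspaces of $\sigma_1$ are
mutually orthogonal, because its eigenvalues are distinct and are inverted by
the bar. On one of them $H$ acts by the isometry $h$, and on the others by the
identity. Hence $H\in U$.

\medskip\noindent{\bf Proof of (a):} Let $v_m=H^mx_{23}$. Then
$$v_m=(1-e)x_{23}-\frac{h^mw_3}{(1+q)(1+qt)}.$$
The first term does not depend on $m$, and the second is an eigenvector of
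$\sigma_1$ with eigenvalue $-q$. By (\ref{grow}),
$\lt(\sigma_1v_m)=-q\lt(v_m)$ for large $m$. So no nonzero multiple of $v_m$
satisfies condition (b) of Theorem \ref{simple}. Thus for large $m$ the class
$v_m$ is not a multiple of a simple class, and $H^m$ is not a multiple of a
braid. The powers of $H$ therefore lie in distinct cosets.

\medskip\noindent{\bf Proof of (b):} The group $GL_N(R/I)$ is finite, so we can
fix a large $m$ for which $H^m$ is the identity modulo $I$. Put
$g=\sigma_1^{-1}\sigma_3$ and $A_r=g^rH^m$. Then $A_r$ is congruent to $g^r$
modulo $I$. By the proof of (a), $A_r$ is not a multiple of a braid, and
$A_rx_{23}$ is not a multiple of a simple class.

Diagonalizing $\sigma_1$ and $\sigma_3$ together shows that
$(tq^2)^rg^r\to p_1$ and $(tq^2)^rg^{-r}\to p_3$. We have $p_1H=p_1$. We also
have $Hp_3=p_3$, because $\sigma_1$ fixes $x_{34}$. Hence
$$(tq^2)^rA_r\to p_1,\qquad(tq^2)^rA_r^{-1}\to p_3.$$
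By (\ref{values}), $p_1x_{23}\ne0$. Translating (\ref{values}) by
$\sigma_1\sigma_2\sigma_3$ gives $x_{23}^*x_{34}\ne0$, so $x_{23}^*p_3\ne0$.
It follows that for fixed $\gamma,\gamma'$ and large $r$, each of
$$\gamma A_r^{\pm1}\gamma',\qquad\gamma A_rx_{23},\qquad
x_{23}^*A_r^{-1}\gamma^{-1}$$
has the same leading term as it would have with $g^r$ in place of $A_r$. Each is
therefore positive. Since $S$ is finite, we may take $A=A_r$ with $r$ large.

\medskip\noindent{\bf Proof of (c):} For $A\in U$ we have
$\bar A^{\,T}=JA^{-1}J^{-1}$. On $U$, a polynomial in the entries of $A$ and
$\bar A$ thus agrees with a regular function on $GL_N$. By Marin's theorem
\cite{Mar}, $\B_n$ is Zariski dense in $GL_N$ over $\mathbb Q(q,t)$. So a
regular function which vanishes on $\B_n$ is zero. For the last assertion, apply
this to polynomials in the coordinates of $Ax_{23}$ and their conjugates.\endpf

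\section{Questions, Comments and Conjectures}
\label{questions}

\begin{enumerate}
\item A comment: We have worked with the irreducible KL representation. Birman
and Moody pose their question for a larger, reducible representation which
contains it, and for further representations built in the same way. We have not
treated the additional summands or those further representations.

\item A comment: Corollary \ref{based} describes algebraically the arcs over
which the criteria of \cite{BM} range. It does not bound the span of a solution
of their equations in terms of the braid. So our results do not by themselves
give an algorithm for recognizing the unknot.

\item A question: The construction of $H$ needs three strands besides the first
two. For $n=3$ or $4$, is $U$ generated by the braids and the scalars? Is every
solution of $v^*v=c$ then simple up to sign?

\item A question: Condition (b) of Theorem \ref{simple} refers to Krammer's
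basis. Can it be replaced by the basis-free requirement that $w^*v$ and $v^*w$
be zero or positive for every simple class $w$?

\item A conjecture: Fix $n$ and a real number $0<q<1$. We conjecture that for
all sufficiently small real $t>0$ the representation remains faithful, and the
simple classes lie in a closed convex cone which contains no line. We were not
able to prove this. Our arguments use in an essential way that $t$ is an
indeterminate.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Big} S. Bigelow, {\it Braid groups are linear}, J. Amer. Math. Soc.
{\bf 14} (2001), 471--486.

\bibitem{Bir} J. Birman, {\it Braids, Links and Mapping Class Groups}, Annals of
Mathematics Studies 82, Princeton University Press, 1974.

\bibitem{BiMe} J. Birman and W. Menasco, {\it Studying links via closed braids
V: the unlink}, Trans. Amer. Math. Soc. {\bf 329} (1992), 585--606.

\bibitem{BM} J. Birman and J. Moody, {\it Obstructions to trivializing a knot},
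Israel J. Math. {\bf 142} (2004), 125--162.

\bibitem{Bud} R. Budney, {\it On the image of the Lawrence-Krammer
representation}, J. Knot Theory Ramifications {\bf 14} (2005), 773--789.

\bibitem{CJ} J. H. Cheon and B. Jun, {\it A polynomial time algorithm for the
braid Diffie-Hellman conjugacy problem}, CRYPTO 2003, Lecture Notes in Computer
Science {\bf 2729}, 212--225.

\bibitem{EM} E. El-Rifai and H. Morton, {\it Algorithms for positive braids},
Quart. J. Math. Oxford {\bf 45} (1994), 479--497.

\bibitem{Gar} F. Garside, {\it The braid group and other groups}, Quart. J.
Math. Oxford {\bf 20} (1969), 235--254.

\bibitem{Kac} V. Kac, {\it Infinite Dimensional Lie Algebras}, third edition,
Cambridge University Press, 1990.

\bibitem{Kra} D. Krammer, {\it Braid groups are linear}, Ann. of Math.
{\bf 155} (2002), 131--156.

\bibitem{Law} R. Lawrence, {\it Homological representations of the Hecke
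algebra}, Comm. Math. Phys. {\bf 135} (1990), 141--191.

\bibitem{Mar} I. Marin, {\it Sur les repr\'esentations de Krammer
g\'en\'eriques}, Ann. Inst. Fourier {\bf 57} (2007), 1883--1925.

\bibitem{Sal} N. Salter, {\it Linear-central filtrations and the image of the
Burau representation}, arXiv:1903.11209.

\bibitem{Ser} J.-P. Serre, {\it Trees}, Springer, 1980.

\bibitem{Song} W. T. Song, {\it The Lawrence-Krammer representation is unitary},
arXiv:math/0202214.

\bibitem{Sto} A. Stoimenow, {\it The density of Lawrence-Krammer and
non-conjugate braid representations of links}, arXiv:0809.0033.

\end{thebibliography}
\end{document}
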